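\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\TV}{TV}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{oseledec}{Oseledec's theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Loss of memory of hidden Markov models\\ and nested intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Collet and Leonardi which identifies
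the rate of loss of memory of a finite state hidden Markov model with the gap
between two Lyapunov exponents. The conditional probabilities of a present
symbol span a sequence of nested intervals. The length of these intervals is
comparable, from above and from below, to the normalized growth of a single
vector. This comparison shows both that the gap bounds the rate and that the
bound is attained. It also shows that the transition matrix need not be
invertible, and that the worst case rate exists as a limit.
\end{abstract}

\section{Introduction}

Consider a stationary Markov chain $(X_t)_{t\in\Z}$ with finitely many states,
and suppose that at each time $t$ we see only a random symbol $Z_t$, drawn from
a law determined by $X_t$. The pair is a hidden Markov model. Once
$Z_{-n+1},\ldots,Z_{-1}$ are known, information about time $-n$ has little
influence on the law of $X_0$ or of $Z_0$. The question is how quickly this
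influence disappears as $n$ grows.

For positive transition probabilities, exponential upper bounds go back at
least to \citet{BP}; see also \citet{CMR}. Lyapunov exponents were brought to
the subject by \citet{DZ} and \citet{AZ}. The latter use exterior products to
express the rate at which two filters merge, as time runs forward, through the
first two exponents $\lambda_1>\lambda_2$ of a product of random matrices.

\citet{CL} fix the present and send the initial time to $-\infty$. They prove
that the rate of loss of memory is at most $\lambda_2-\lambda_1$, and that almost
surely some choice of symbols attains this value. Their proof studies the signs
of vectors in the second Oseledec subspace, shows by the Birkhoff--Hopf theorem
that this subspace is a hyperplane, and deduces the upper bound. The lower bound
is a separate argument by contradiction, with a compactness step and a
projection of a limiting basis, and it needs an invertible transition matrix.

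The closest later work we know is that of \citet{GG} on ratio consensus,
extended by \citet{GS}. It concerns the same ratios for much more general
nonnegative matrices, and shows that the gap is the exact rate for Lebesgue
almost all initial vectors. Its tools are singular value decompositions, a rate
of convergence for singular vectors, exterior products and, for the positivity
of the gap, Birkhoff's contraction coefficient.

Here we obtain both halves of the theorem of Collet and Leonardi from one
elementary estimate, without any of these tools. The only result we quote for
this purpose is the part of Oseledec's theorem which defines the exponents. The
conditional expectations of a function $v(X_0)$, for the various values of
$X_{-n}$, span an interval $I_n$. These intervals are nested and shrink
exponentially to a point $u$. Since $u$ lies in every $I_n$, the length of $I_n$
is, within a factor two, the distance from $u$ to its farther endpoint. The
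exponential rate of this distance is the Lyapunov exponent of the vector $v-u$,
minus $\lambda_1$. As the intervals shrink exponentially, that exponent cannot
be $\lambda_1$. Hence it is at most $\lambda_2$, with equality for all $v$
outside a proper subspace.

The ingredients have precedents. The contraction is the averaging argument of
Markov and Doeblin, applied to hidden Markov models by \citet{BP}. Subtracting
the limit of the ratios from $v$, and counting dimensions to find a good symbol,
are ideas from Lemmas 3.2 and 3.4 of \citet{CL}; the fact that $u\in I_n$ takes
the place of their sign lemma. The nesting is also recorded by \citet{GG}. For
products of stochastic matrices, the diameter of the set of rows was related to
transverse Lyapunov exponents by \citet{LAJ}. Our contribution is to observe
that the nesting gives a two-sided estimate at every time, so that the lower
bound needs no argument of its own.

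Section~\ref{main} fixes the notation and states the results.
Section~\ref{proofs} proves them, starting from a proposition about arbitrary
functions of the present state, which covers the filter and the observed process
together. It ends with a complement on total variation.

\section{Definitions and main results}\label{main}

Let $\A=\{1,\ldots,k\}$, with $k\ge2$, and $\B=\{1,\ldots,\ell\}$. The stationary
chain $(X_t)_{t\in\Z}$ on $\A$ has transition probabilities $p(j|i)$ and marginal
law $\pi$. Given this chain, the variables $Z_t\in\B$ are independent, and $Z_t$
has law $q(\cdot|X_t)$. We keep the names of the hypotheses of \citet{CL}:
\begin{itemize}
\item[(H1)] all the numbers $p(j|i)$ and $q(m|i)$ are positive;
\item[(H2)] the matrix $p$ is invertible;
\item[(H3)] the matrix $q$ has rank $k$.
\end{itemize}
Hypothesis (H1) is in force throughout. It makes $(X_t,Z_t)$ an irreducible
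Markov chain, so the law $\mu$ of $(Z_t)_{t\in\Z}$ on $\B^\Z$ is ergodic.

For $m\in\B$ and $z\in\B^\Z$ define the $k\times k$ matrices
\[
L_m(i,j)=q(m|i)\,p(j|i),\qquad
M_n=L_{z_{-n}}\cdots L_{z_{-1}},\qquad M_0=\mathrm{Id}.
\]
We use the maximum norm $\|\cdot\|$ and the convention $\log0=-\infty$. For these
products the multiplicative ergodic theorem, which does not require
invertibility, reads as follows; see \citet{Ruelle} or \citet{Ledrappier}.

\begin{oseledec}
There are constants $\lambda_1>\cdots>\lambda_s\ge-\infty$ and, for $\mu$-almost
every $z$, subspaces
$\R^k=V^{(1)}_z\supsetneq\cdots\supsetneq V^{(s+1)}_z=\{0\}$ such that
\[
\chi(v):=\lim_{n\to\infty}\frac1n\log\|M_nv\|=\lambda_j
\qquad\text{for all } v\in V^{(j)}_z\setminus V^{(j+1)}_z .
\]
\end{oseledec}

We call such a sequence $z$ \emph{typical}. Note that $\chi(0)=-\infty$.

For $n\ge1$ let $E_n$ be the event $\{Z_t=z_t \text{ for } -n<t<0\}$. Following
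\citet{CL}, we attach to probabilities $\rho$ on $\A$ and $\eta$ on $\B$ the laws
\begin{align*}
\nu^{[n]}_{z,\rho}(a)&=
\frac{\sum_{b\in\A}\P(X_0=a,E_n,X_{-n}=b)\,\rho(b)}
     {\sum_{b\in\A}\P(E_n,X_{-n}=b)\,\rho(b)},\\
\sigma^{[n]}_{z,\eta}(a)&=
\frac{\sum_{c\in\B}\P(X_0=a,E_n,Z_{-n}=c)\,\eta(c)}
     {\sum_{c\in\B}\P(E_n,Z_{-n}=c)\,\eta(c)}
\end{align*}
on $\A$. A symbol in place of $\rho$ or $\eta$ stands for the Dirac mass at that
symbol. The next two statements contain Theorems 2.1 and 2.2 of \citet{CL}.

\begin{theorem}\label{upper}
Assume \textup{(H1)}. Then $s\ge2$ and, for $\mu$-almost every $z$,
\begin{align*}
\limsup_{n\to\infty}\frac1n\log
\bigl|\nu^{[n]}_{z,\rho}(a)-\nu^{[n]}_{z,\rho'}(a)\bigr|
&\le\lambda_2-\lambda_1,\\
\limsup_{n\to\infty}\frac1n\log
\bigl|\sigma^{[n]}_{z,\eta}(a)-\sigma^{[n]}_{z,\eta'}(a)\bigr|
&\le\lambda_2-\lambda_1
\end{align*}
for all $a\in\A$ and all probabilities $\rho,\rho'$ on $\A$ and $\eta,\eta'$ on
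$\B$.
\end{theorem}

\begin{theorem}\label{lower}
Assume \textup{(H1)}. For $\mu$-almost every $z$ there is $a\in\A$ such that
\begin{equation}\label{exactnu}
\lim_{n\to\infty}\frac1n\log\max_{b,c\in\A}
\bigl|\nu^{[n]}_{z,b}(a)-\nu^{[n]}_{z,c}(a)\bigr|=\lambda_2-\lambda_1 .
\end{equation}
If \textup{(H3)} holds as well, then for the same $a$
\begin{equation}\label{exactsigma}
\lim_{n\to\infty}\frac1n\log\max_{b,c\in\B}
\bigl|\sigma^{[n]}_{z,b}(a)-\sigma^{[n]}_{z,c}(a)\bigr|=\lambda_2-\lambda_1 .
\end{equation}
In each case there is a single pair $(b,c)$, depending on $z$ but not on $n$, for
which the equality holds without the maximum and with $\limsup$ in place of
$\lim$.
\end{theorem}

\begin{remark}
Collet and Leonardi prove the last assertion under the additional hypothesis
(H2). Hypothesis (H3) cannot simply be omitted from \eqref{exactsigma}. If
$q(m|i)$ does not depend on $i$, all the laws $\sigma^{[n]}_{z,c}$ coincide,
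although $\lambda_2$ is finite when $p$ is invertible.
\end{remark}

For the observed process, define laws $\tilde\nu^{[n]}_{z,\rho}$ and
$\tilde\sigma^{[n]}_{z,\eta}$ on $\B$ by writing $Z_0=e$ instead of $X_0=a$ in the
definitions above.

\begin{corollary}\label{observed}
Under \textup{(H1)}, Theorem~\ref{upper} holds with $\tilde\nu$, $\tilde\sigma$ and
$e\in\B$ in place of $\nu$, $\sigma$ and $a\in\A$. Under \textup{(H1)} and
\textup{(H3)}, so does Theorem~\ref{lower}.
\end{corollary}

Let $\TV(\nu,\nu')=\frac12\sum_a|\nu(a)-\nu'(a)|$. The alphabets being finite, the
preceding results also hold for this distance. We add a lower bound which is
valid for every pair of initial laws. Put $\Gamma=1/\min_{m,i}q(m|i)$.

\begin{theorem}\label{tv}
Assume \textup{(H1)} and \textup{(H2)}. For $\mu$-almost every $z$ and all
probabilities $\rho\ne\rho'$ on $\A$,
\[
\liminf_{n\to\infty}\frac1n\log
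\TV\bigl(\nu^{[n]}_{z,\rho},\nu^{[n]}_{z,\rho'}\bigr)
\ge\lambda_s-\lambda_1\ge\log|\det p|-k\log\Gamma .
\]
The same bounds hold for $\TV(\sigma^{[n]}_{z,b},\sigma^{[n]}_{z,c})$ whenever the
vectors $q(b|\cdot)$ and $q(c|\cdot)$ are not proportional.
\end{theorem}

\begin{remark}
In Theorem 2.5 of \citet{CL} the first bound has an extra nonpositive term and
the second an extra factor $2$. That theorem is stated for
$q(b|\cdot)\ne q(c|\cdot)$, but its proof uses that these vectors are not
proportional. This is necessary, since proportional vectors give
$\sigma^{[n]}_{z,b}=\sigma^{[n]}_{z,c}$.
\end{remark}

\section{Proofs}\label{proofs}

Fix a typical $z$. Write $\one=(1,\ldots,1)$, let $(\one_a)_{a\in\A}$ be the
standard basis of $\R^k$, and put $\osc(f)=\max f-\min f$. Define
\[
h_n=M_n\one,\qquad K_n(b,a)=\frac{M_n(b,a)}{h_n(b)},
\]
so that $K_n\one=\one$. Let $\delta\in(0,1)$ be the smallest entry of the matrices
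$L_m$. Their row sums are at most one, and therefore
\begin{equation}\label{rows}
\delta\|h_n\|\le h_{n+1}(b)\le\|h_n\|,\qquad b\in\A .
\end{equation}
Since $M_n$ is nonnegative, $\|M_nv\|\le\|v\|\,\|h_n\|$ for every $v$, whence
$\chi(\one)=\lambda_1$. By \eqref{rows}, $\log\delta\le\lambda_1\le0$ and
$\frac1n\log h_n(b)\to\lambda_1$ for each $b$. Consequently
\begin{equation}\label{growth}
\lim_{n\to\infty}\frac1n\log\|K_nv\|=\chi(v)-\lambda_1,\qquad v\in\R^k .
\end{equation}

\begin{lemma}\label{nested}
For every $v\in\R^k$ there is $u\in\R$ such that, with $\xi=v-u\one$, we have for
all $n\ge0$
\[
\|K_n\xi\|\le\osc(K_nv)\le2\|K_n\xi\|
\qquad\text{and}\qquad
\osc(K_nv)\le(1-\delta)^n\osc(v).
\]
\end{lemma}

\begin{proof}
Let $f_n=K_nv$ and $I_n=[\min f_n,\max f_n]$. From $M_{n+1}=L_{z_{-n-1}}M_n$ we get
\[
f_{n+1}(b)=\sum_{c\in\A}\frac{L_{z_{-n-1}}(b,c)\,h_n(c)}{h_{n+1}(b)}\,f_n(c).
\]
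The coefficients are positive and add up to one. Choose $c^*$ with
$h_n(c^*)=\|h_n\|$. By \eqref{rows}, the coefficient of $f_n(c^*)$ is at least
$\delta$ for every $b$. Thus
\[
I_{n+1}\subset\delta f_n(c^*)+(1-\delta)I_n\subset I_n .
\]
This proves the last inequality, and shows that the intervals $I_n$ have a common
point $u$. As $K_n\xi=f_n-u\one$, the norm $\|K_n\xi\|$ is the distance from $u$ to
the farther endpoint of $I_n$. It lies between half the length and the length of
$I_n$.
\end{proof}

Both bounds are contained in the following proposition.

\begin{proposition}\label{rate}
We have $s\ge2$. For every $v\in\R^k$ the limit
\[
r(v)=\lim_{n\to\infty}\frac1n\log\osc(K_nv)
\]
exists and is at most $\lambda_2-\lambda_1$. Every family which spans $\R^k$
contains a vector with $r(v)=\lambda_2-\lambda_1$.
\end{proposition}

\begin{proof}
By Lemma~\ref{nested} and \eqref{growth}, the limit exists and
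\[
r(v)=\chi(\xi)-\lambda_1\le\log(1-\delta)<0 .
\]
Hence $\xi\in V^{(2)}_z$. A nonconstant $v$ gives $\xi\ne0$, so $s\ge2$. It follows
that $r(v)\le\lambda_2-\lambda_1$, and that the inequality can be strict only if
$\xi\in V^{(3)}_z$. In that case $v$ belongs to $\R\one+V^{(3)}_z$, which is a proper
subspace because $\dim V^{(3)}_z\le k-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
Summing over the hidden paths from $b$ to $a$ gives
\[
M_n(b,a)=q(z_{-n}|b)\,\P(X_0=a,E_n\mid X_{-n}=b).
\]
The factor $q(z_{-n}|b)$ disappears when the row is normalized, so
\begin{equation}\label{filter}
K_n(b,a)=\P(X_0=a\mid E_n,X_{-n}=b)=\nu^{[n]}_{z,b}(a).
\end{equation}
With $w_n(b)=\P(X_{-n}=b\mid E_n)$, the definition of $\nu^{[n]}_{z,\rho}$ becomes
\begin{equation}\label{mixture}
\nu^{[n]}_{z,\rho}(a)=
\frac{\sum_b\rho(b)w_n(b)K_n(b,a)}{\sum_b\rho(b)w_n(b)} .
\end{equation}
Given $X_{-n}$, the symbol $Z_{-n}$ is independent of
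$(X_0,Z_{-n+1},\ldots,Z_{-1})$. Therefore
\begin{equation}\label{sigmanu}
\sigma^{[n]}_{z,\eta}=\nu^{[n]}_{z,\rho}
\qquad\text{for }\rho(b)\text{ proportional to }\sum_{c\in\B}\eta(c)q(c|b).
\end{equation}
All the probabilities in the theorem are thus averages of the components of
$K_n\one_a$. Any two of them differ by at most $\osc(K_n\one_a)$, and
Proposition~\ref{rate} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
By Proposition~\ref{rate}, one of the vectors $v=\one_a$ has
$r(v)=\lambda_2-\lambda_1$. In view of \eqref{filter}, this is \eqref{exactnu}.

Assume now (H3). For any $v\in\R^k$, put $f=K_nv$ and
\[
g(c)=\sum_{i\in\A}\sigma^{[n]}_{z,c}(i)\,v(i)
=\frac{\sum_bq(c|b)w_n(b)f(b)}{\sum_bq(c|b)w_n(b)},\qquad c\in\B .
\]
Clearly $\osc(g)\le\osc(f)$, so \eqref{exactsigma} will follow from the reverse
inequality up to a constant. By (H3) there is $\kappa>0$ such that
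$\max_c|\sum_bq(c|b)y(b)|\ge\kappa\|y\|$ for all $y\in\R^k$. By the Markov property,
and since $\pi(b)=\sum_i\pi(i)p(b|i)\ge\delta$,
\begin{equation}\label{weights}
w_n(b)\ge\min_j\P(X_{-n}=b\mid X_{-n+1}=j)\ge\min_j\pi(b)p(j|b)\ge\delta^2 .
\end{equation}
Adding a constant to $v$ adds the same constant to $f$ and $g$, so we may suppose
$g(1)=0$. The denominator of $g(c)$ is at most one, and hence
\[
\osc(g)\ge\|g\|\ge\kappa\delta^2\|f\|\ge\tfrac12\kappa\delta^2\osc(f).
\]

The last assertion holds because the upper limit of the maximum of finitely many
sequences is the upper limit of one of them.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{observed}]
We have $\tilde\nu^{[n]}_{z,\rho}(e)=\sum_a\nu^{[n]}_{z,\rho}(a)q(e|a)$, and likewise
for $\tilde\sigma$. Use the vectors $q(e|\cdot)$, $e\in\B$, instead of the vectors
$\one_a$ in the two preceding proofs. Under (H3) they span $\R^k$.
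\end{proof}

This completes the proof of the main results. For Theorem~\ref{tv} alone we use a
further part of Oseledec's theorem [\citet{Ruelle}]: for $\mu$-almost every $z$,
the logarithms of the ordered singular values of $M_n$, divided by $n$, converge
to the exponents, each $\lambda_j$ being repeated
$m_j=\dim V^{(j)}_z-\dim V^{(j+1)}_z$ times.

\begin{proof}[Proof of Theorem~\ref{tv}]
Each $L_m$ satisfies $|\det L_m|\ge\Gamma^{-k}|\det p|>0$. Since no exponent is
positive,
\[
\lambda_s-\lambda_1\ge\lambda_s\ge\sum_{j=1}^sm_j\lambda_j
=\lim_{n\to\infty}\frac1n\log|\det M_n|\ge\log|\det p|-k\log\Gamma .
\]
Next, \eqref{mixture} gives $\nu^{[n]}_{z,\rho}-\nu^{[n]}_{z,\rho'}=d(w_n)K_n$, where
$d(w)$ is the row vector with components
\[
\frac{\rho(b)w(b)}{\sum_i\rho(i)w(i)}-\frac{\rho'(b)w(b)}{\sum_i\rho'(i)w(i)},
\qquad b\in\A .
\]
On $[\delta^2,1]^k$ the map $d$ is continuous, and it has no zero because
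$\rho\ne\rho'$. By \eqref{weights}, the $\ell^1$ norm of $d(w_n)$ is therefore at
least some $\varepsilon>0$ independent of $n$. The operator norm of a matrix is
its largest absolute row sum, and $K_n^{-1}=M_n^{-1}\operatorname{diag}(h_n)$, so
\[
\varepsilon\le\|d(w_n)K_n\|_1\,\|K_n^{-1}\|
\le2\TV\bigl(\nu^{[n]}_{z,\rho},\nu^{[n]}_{z,\rho'}\bigr)\,\|M_n^{-1}\|\,\|h_n\| .
\]
The last two factors have exponential rates $-\lambda_s$ and $\lambda_1$, which
proves the first bound. The statement about $\sigma$ follows from
\eqref{sigmanu}.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Atar and Zeitouni(1997)]{AZ}
Atar, R. and Zeitouni, O. (1997). Lyapunov exponents for finite state nonlinear
filtering. \emph{SIAM J. Control Optim.} \textbf{35} 36--55.

\bibitem[Baum and Petrie(1966)]{BP}
Baum, L. E. and Petrie, T. (1966). Statistical inference for probabilistic
functions of finite state Markov chains. \emph{Ann. Math. Statist.} \textbf{37}
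1554--1563.

\bibitem[Capp\'e, Moulines and Ryd\'en(2005)]{CMR}
Capp\'e, O., Moulines, E. and Ryd\'en, T. (2005). \emph{Inference in Hidden Markov
Models}. Springer, New York.

\bibitem[Collet and Leonardi(2014)]{CL}
Collet, P. and Leonardi, F. (2014). Loss of memory of hidden Markov models and
Lyapunov exponents. \emph{Ann. Appl. Probab.} \textbf{24} 422--446.
arXiv:0908.0077.

\bibitem[Delyon and Zeitouni(1991)]{DZ}
Delyon, B. and Zeitouni, O. (1991). Lyapunov exponents for filtering problems. In
\emph{Applied Stochastic Analysis} 511--521. Gordon and Breach, New York.

\bibitem[Gerencs\'er and Gerencs\'er(2022)]{GG}
Gerencs\'er, B. and Gerencs\'er, L. (2022). Tight bounds on the convergence rate of
generalized ratio consensus algorithms. \emph{IEEE Trans. Automat. Control}
\textbf{67} 1669--1684. arXiv:1901.11374.

\bibitem[Gerencs\'er and Szemer\'edi(2026)]{GS}
Gerencs\'er, B. and Szemer\'edi, L. (2026). Convergence rate analysis of ratio
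consensus algorithms with column-allowable matrices. Preprint, arXiv:2605.28455.

\bibitem[Ledrappier(1984)]{Ledrappier}
Ledrappier, F. (1984). Quelques propri\'et\'es des exposants caract\'eristiques. In
\emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XII}. \emph{Lecture Notes in
Math.} \textbf{1097} 305--396. Springer, Berlin.

\bibitem[Lu, Atay and Jost(2007)]{LAJ}
Lu, W., Atay, F. M. and Jost, J. (2007). Synchronization of discrete-time dynamical
networks with time-varying couplings. \emph{SIAM J. Math. Anal.} \textbf{39}
1231--1259. arXiv:0812.2706.

\bibitem[Ruelle(1979)]{Ruelle}
Ruelle, D. (1979). Ergodic theory of differentiable dynamical systems.
\emph{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{50} 27--58.

\end{thebibliography}

\end{document}
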